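\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\calE}{\mathcal E}
\newcommand{\calF}{\mathcal F}
\newcommand{\calG}{\mathcal G}
\newcommand{\calL}{\mathcal L}
\newcommand{\calP}{\mathcal P}
\newcommand{\calR}{\mathcal R}
\newcommand{\calV}{\mathcal V}

\begin{document}

\title{Integers represented by families of binomial forms:\\
an asymptotic expansion under optimal growth conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
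\maketitle

\begin{abstract}
Fouvry and Waldschmidt found the leading term for the number of integers in $[-N,N]$ represented by a family of forms $ax^n+by^n$ of degrees $n\ge d$, when $|a|,|b|\le\exp(\eta n/\log n)$. For $d\ge31$ we obtain an asymptotic expansion in the powers $N^{2/n}$, $d\le n\le 2d$, with remainder $o(N^{1/d})$. It holds unconditionally when $|a|,|b|\le2^{\kappa n}$ with $\kappa<1/(2d-1)$, and this range of $\kappa$ cannot be extended to any larger constant. The expansion is false for $d=4$. We also find the best exponents for the contribution of the forms of large degree, unconditionally for $\kappa\le1/40$ and, using the $abc$ conjecture, in the whole possible range $\kappa<1$.
\end{abstract}

\section{Introduction}\label{S:intro}

Let $F(x,y)=ax^d+by^d$, where $d\ge3$ and $a,b$ are nonzero integers. By a theorem of Stewart and Xiao \cite{SX}, the form $F$ represents asymptotically $C_FN^{2/d}$ integers of $[-N,N]$. Here $C_F=A_FW_F$, where $A_F$ is the area of the domain $|F|\le1$ and $W_F$ is a rational number recalled in \S\ref{S:lattice}. Fouvry and Waldschmidt \cite{FW2} extended this count to infinite families. We keep their setting.

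For each $n\ge3$ we are given a finite set $\calE_n$ of pairs of nonzero integers, and $\calF_n$ is the set of forms $ax^n+by^n$ with $(a,b)\in\calE_n$. We always assume that distinct pairs $(a,b)$, $(a',b')$ of $\calE_n$ satisfy

\smallskip
(C1) $a/a'$ and $b/b'$ are not both $n$--th powers in $\Q$,

(C2) $a/b'$ and $b/a'$ are not both $n$--th powers in $\Q$.
\smallskip

\noindent Put
\begin{align*}
\calG_{\ge d}(m)&=\Bigl\{(F,x,y)\ \Big|\ F\in\bigcup_{n\ge d}\calF_n,\ (x,y)\in\Z^2,\ F(x,y)=m,\ \max\{|x|,|y|\}\ge2\Bigr\},\\
\calR_{\ge d}(N)&=\{m\in\Z\mid |m|\le N,\ \calG_{\ge d}(m)\ne\emptyset\},
\end{align*}
and let $d^\dag\le\infty$ be the least degree $>d$ occurring in the family.

Theorem 1.3 of \cite{FW2} assumes that $|a|,|b|\le\exp(\eta n/\log n)$ on $\calE_n$ for large $n$, with $\eta$ a small absolute constant. It gives $\sharp\calG_{\ge d}(m)=O(|m|^{1/d+\epsilon})$ and
\begin{equation}\label{E:FW}
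\sharp\calR_{\ge d}(N)=\Bigl(\sum_{F\in\calF_d}C_F\Bigr)N^{2/d}+O\bigl(N^{\max\{\vartheta_d+\epsilon,\,2/d^\dag\}}\bigr),
\end{equation}
where $\vartheta_d<2/d$ is explicit and equals $1/(d-1)$ for $d\ge21$. The sequel \cite{FW3} treats fewnomials with the same kind of hypothesis and the same error term.

To go beyond \eqref{E:FW} we need one more constant. If $F=ax^n+by^n$ has no rational linear factor, put $D_F=0$. Otherwise write $|a|=ga_0^n$ and $|b|=gb_0^n$ with $g=\gcd(a,b)$ and $a_0,b_0\ge1$, and put
\[
D_F=\frac{2\,\zeta(1/(n-1))}{a_0b_0\,(gn)^{1/(n-1)}}\times
\begin{cases}1&\text{if $n$ is even,}\\ 2-(a_0b_0)^{-1/(n-1)}&\text{if $n$ is odd,}\end{cases}
\]
where $\zeta$ is the Riemann zeta function. Our main result is the following.

\begin{theorem}[Asymptotic expansion]\label{T:main}
Let $d\ge31$ and $0\le\kappa<1/(2d-1)$. Suppose that $|a|,|b|\le2^{\kappa n}$ for all large $n$ and all $(a,b)\in\calE_n$. Then there is a real number $c$, depending only on $\calF_d$, $\calF_{d+1}$ and $\calF_{2d}$, such that, as $N\to\infty$,
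\begin{multline}\label{E:main}
\sharp\calR_{\ge d}(N)=\sum_{n=d}^{2d-1}\Bigl(\sum_{F\in\calF_n}C_F\Bigr)N^{2/n}\\
+\Bigl(\sum_{F\in\calF_d}D_F\Bigr)N^{1/(d-1)}+cN^{1/d}+o(N^{1/d}).
\end{multline}
The bound $1/(2d-1)$ cannot be replaced by any larger number.
\end{theorem}

Our second result concerns every $d\ge3$. Let $0\le\sigma\le2\kappa<2$. We say that the family has \emph{type} $(\kappa,\sigma)$ if, as $n\to\infty$,
\[
\max_{(a,b)\in\calE_n}\max\{|a|,|b|\}\le2^{\kappa n+o(n)}\quad\text{and}\quad\sharp\calE_n\le2^{\sigma n+o(n)}.
\]
The first bound alone gives type $(\kappa,2\kappa)$. The families of \cite[Theorem 1.3]{FW2} have type $(0,0)$. Define
\[
\tau=\tau(\kappa,\sigma)=\frac{\sigma}{\min\{1+\max(\sigma-\kappa,0),\ \log_23+\sigma-\kappa\}}\cdotp
\]
In particular $\tau(\kappa,0)=0$ and $\tau(\kappa,2\kappa)=2\kappa/(1+\kappa)$.

\begin{theorem}[Exponential growth]\label{T:growth}
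Consider a family of type $(\kappa,\sigma)$. Suppose that $\kappa\le1/40$, or that the $abc$ conjecture holds. Let $d\ge3$ and $\epsilon>0$. Then
\\
(a) For $m\ne0$ the set $\calG_{\ge d}(m)$ is finite, and $\sharp\calG_{\ge d}(m)=O(|m|^{\min\{\kappa,\sigma\}+\epsilon})$.
\\
(b) As $N\to\infty$,
\[
\sharp\calR_{\ge d}(N)=\Bigl(\sum_{F\in\calF_d}C_F\Bigr)N^{2/d}+O\bigl(N^{\max\{\vartheta_d+\epsilon,\,\tau+\epsilon,\,2/d^\dag\}}\bigr).
\]
(c) If $d\ge31$ and $\tau<1/d$, the expansion \eqref{E:main} holds.
\end{theorem}

\begin{remark}
The exponents $\min\{\kappa,\sigma\}$ and $\tau$ are best possible for every type, and all three assertions fail for $\kappa=1$, $\sigma=0$ (see \S\ref{S:large}). Under a bound on the coefficients alone, the threshold for the leading term of \eqref{E:FW} is therefore $\kappa=1/(d-1)$. This is unconditional for $d\ge41$.

A proof of the $abc$ conjecture was announced this month in \cite{OAI}, with a Lean formalisation. We have not checked it, so we keep $abc$ as a hypothesis. It is not used for Theorem \ref{T:main}.

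Some restriction on $d$ is needed in \eqref{E:main}, which fails for $d=4$ (Example \ref{Ex:four}). We do not settle $d=3$ or $5\le d\le30$. Our proofs are ineffective.
\end{remark}

The main difficulty in \eqref{E:main} is to count the common values of two forms of \emph{different} degrees. They come from integer points on a threefold which is not a cone over a projective surface. In \S\ref{S:threefold} we use Heath-Brown's $p$--adic determinant method \cite{HB}, together with Salberger's idea \cite{Sa} of comparing the auxiliary hypersurfaces attached to different moduli. Subvarieties of small degree are then excluded by a function field inequality, in the spirit of \cite{Sa,Ma}. The term involving $\zeta$ is classical for the number of lattice points with $0<x^n-y^n\le N$; see Kr\"atzel \cite{Kr}.

For the growth condition, the possibility of removing the factor $\log n$ is implicit in Mignotte's work \cite{Mi} on $ax^n-by^n=c$. Laurent's ready--made bound \cite[Corollary 2]{La} reaches only about $\kappa=1/1800$, which is too small for Theorem \ref{T:main}. In \S\ref{S:dioph} we adapt his interpolation determinant, with the zero estimate of \cite{LMN}, to reach $1/40$.

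\section{Lattice points and automorphisms}\label{S:lattice}

In this section $F=ax^n+by^n$ is fixed, $n\ge3$, and $\rho=1/(n-1)$. Implied constants may depend on $F$ and $\epsilon$.

\begin{lemma}\label{L:Thue}
For $m\ne0$, the equation $F(x,y)=m$ has $O(|m|^\epsilon)$ integer solutions.
\end{lemma}

\begin{proof}
If $F$ is irreducible, there are $O(n^{1+\omega(m)})$ coprime solutions \cite{BS}, where $\omega$ counts prime factors. We then sum over $\gcd(x,y)$, which divides $m$. If $F=F_1F_2$ with nonconstant integer forms, then for each factorisation $m=m_1m_2$ the system $F_1=m_1$, $F_2=m_2$ has at most $n^2$ solutions.
\end{proof}

Let $L_F(N)$ be the number of $(x,y)\in\Z^2$ with $0<|F(x,y)|\le N$.

\begin{proposition}\label{P:lattice}
There is a constant $c_F$ such that
\[
L_F(N)=A_FN^{2/n}+Z_FN^\rho+c_FN^{1/n}+o(N^{1/n}).
\]
Here $Z_F=0$ if $F$ has no rational linear factor. Otherwise $Z_F=\nu\zeta(\rho)/(a_0b_0(gn)^\rho)$, with $\nu=4$ for odd $n$ and $\nu=8$ for even $n$.

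Moreover, for fixed $\beta>\rho$, only $O(N^\epsilon(1+N^{1-(n-2)\beta}))$ of the points counted satisfy $\max\{|x|,|y|\}>N^\beta$.
\end{proposition}

\begin{proof}
Put $\psi(t)=t-\lfloor t\rfloor-1/2$. If $\phi$ is absolutely continuous on $[0,s_1]$, Euler's summation formula and the Riemann--Lebesgue lemma give
\begin{equation}\label{E:Euler}
\sum_{0<y\le s_1T}T\phi(y/T)=T^2\int_0^{s_1}\phi-\tfrac12T\phi(0)-T\psi(s_1T)\phi(s_1)+o(T).
\end{equation}
This also holds for $s_1=\infty$, without the term at $s_1$, if $\phi$ and $\phi'$ are integrable. Van der Corput's estimate (see \cite{Kr}) states that, if $|f''|\asymp\lambda$ on an interval of length $Y$, then on this interval
\begin{equation}\label{E:vdC}
\sum\psi(f(y))\ll Y\lambda^{1/3}+\lambda^{-1/2}.
\end{equation}
Let $\phi$ be analytic and not affine on $(0,s_1)$, with $s_1<\infty$, and let $\gamma$ be a constant. Removing small neighbourhoods of the endpoints and of the zeros of $\phi''$, we deduce
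\begin{equation}\label{E:equi}
\sum_{0<y<s_1T}\psi\bigl(T\phi(y/T)+\gamma\bigr)=o(T).
\end{equation}
The same holds with $y$ restricted to a fixed arithmetic progression.

The axes contribute a multiple of $N^{1/n}$ plus $O(1)$. It remains to count the points $x,y\ge1$ with $0<ax^n\pm by^n\le N$, where now $a,b>0$. For an indefinite form the minus sign occurs $\nu$ times. Put $\xi=(b/a)^{1/n}$. In the first two cases below, all the points satisfy $x,y\ll N^\rho$.

\emph{Plus sign.} The count is $\sum\lfloor T\phi(y/T)\rfloor$ with $T=N^{1/n}$ and $\phi(s)=((1-bs^n)/a)^{1/n}$. Since $\phi$ vanishes at $s_1=b^{-1/n}$, formulae \eqref{E:Euler} and \eqref{E:equi} suffice.

\emph{Minus sign, $\xi$ rational.} Put $T=(N/g)^{1/n}$, $k=a_0x-b_0y$ and $z=b_0y$. For given $k\ge1$, the integer $z$ runs over a class $z_k$ modulo $a_0b_0$, which depends only on $k$ modulo $a_0$. It is subject to $0<z\le T\phi(k/T)$, where $\phi\ge0$ is defined on $(0,1]$ by $(\phi(s)+s)^n-\phi(s)^n=1$. The number of such $z$ is
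\[
\frac{T\phi(k/T)}{a_0b_0}+\psi\Bigl(\frac{-z_k}{a_0b_0}\Bigr)-\psi\Bigl(\frac{T\phi(k/T)-z_k}{a_0b_0}\Bigr).
\]
Sum over $k\le T$. The second term is periodic, so it gives a multiple of $T$ plus $O(1)$. The third gives $o(T)$ by \eqref{E:equi}.

Near $0$, the function $(ns)^\rho\phi(s)$ is analytic in $s^{1+\rho}$, with value $1$ at $0$. So $\phi(s)-(ns)^{-\rho}$ is $C^1$ on $[0,1]$ and vanishes at $0$. We apply \eqref{E:Euler} to this difference, and use $\phi(1)=0$ together with
\[
\sum_{k\le T}k^{-\rho}=\frac{T^{1-\rho}}{1-\rho}+\zeta(\rho)-\psi(T)T^{-\rho}+O(T^{-1-\rho}).
\]
We obtain $\sum_{k\le T}T\phi(k/T)=T^2\int_0^1\phi+\zeta(\rho)(N/(gn))^\rho+o(T)$, as required.

\emph{Minus sign, $\xi$ irrational.} Put $T=N^{1/n}$, $f(y)=((N+by^n)/a)^{1/n}$ and $\Delta(y)=f(y)-\xi y$. The function $\Delta$ decreases, and for $y\ge T$ we have $\Delta(y)\asymp Ny^{1-n}$ and $f''(y)\asymp Ny^{-n-1}$.

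By Roth's theorem, there is no point with $y>N^2$ when $N$ is large. Also, the sequence $(\xi y)$ has discrepancy $O(Y^{\epsilon-1})$ on any $Y$ consecutive integers \cite[Chapter 2, Theorem 3.2]{KN}. For $Y\ge T$, cut $(Y,2Y]$ into $\lceil(Y\Delta(Y))^{1/2}\rceil$ equal intervals, and bound $\Delta$ on each by its extreme values. The number of points with $Y<y\le2Y$ is then
\begin{equation}\label{E:tail}
\sum_{Y<y\le2Y}\Delta(y)+O\bigl((1+(NY^{2-n})^{1/2})Y^\epsilon\bigr).
\end{equation}
This proves the last assertion of the proposition.

Let $Y_0=T^{1+1/(2n+2)}$. The errors in \eqref{E:tail} for dyadic $Y\in[Y_0,N^2]$ add up to $o(T)$. Hence the total count is
\[
\sum_{y\ge1}\Delta(y)+\sum_{y\le Y_0}\psi(\xi y)-\sum_{y\le Y_0}\psi(f(y))+o(T).
\]
The first sum is given by \eqref{E:Euler}, and the second is $O(T^\epsilon)$. In the third, the terms $y\le T$ give $o(T)$ by \eqref{E:equi}. Each further dyadic range gives $O(T^{3/4})$ by \eqref{E:vdC}.
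\end{proof}

Let $\Gamma_F$ be the group of diagonal or antidiagonal matrices of $\mathrm{GL}(2,\Q)$ which preserve $F$. For $P\in\Z^2$ put
\[
w_F(P)=1/\sharp\{\gamma\in\Gamma_F\mid\gamma P\in\Z^2\},\qquad S_F(N)=\sum_{0<|F(P)|\le N}w_F(P).
\]
The integer points of an orbit with trivial stabiliser have total weight $1$.

\begin{corollary}\label{C:SF}
There is a constant $c'_F$ such that
\[
S_F(N)=C_FN^{2/n}+D_FN^{1/(n-1)}+c'_FN^{1/n}+o(N^{1/n}).
\]
If $w$ is any periodic function on $\Z^2$, then $N^{-2/n}\sum_{0<|F(P)|\le N}w(P)$ has a limit.
\end{corollary}

\begin{proof}
The group $\Gamma_F$ has $e$ diagonal elements, where $e=1$ for odd $n$ and $e=4$ for even $n$. If $a/b$ is not an $n$--th power there are no others, and $S_F=L_F/e$.

If $a/b$ is an $n$--th power, write $|a|=ga_0^n$, $|b|=gb_0^n$ as before. There are $e$ antidiagonal elements, and they map $P$ into $\Z^2$ exactly when $P\in b_0\Z\times a_0\Z$. Thus $S_F=(L_F-\frac12L_{\tilde F})/e$ with $\tilde F(x,y)=F(b_0x,a_0y)$.

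The mean of $w_F$ is respectively $1/e$ and $(1-1/(2a_0b_0))/e$, which is $W_F$ by \cite[Corollary 1.3]{SX}. The first assertion now follows from Proposition \ref{P:lattice}.

By truncating the domain $|F|\le1$, one sees that each residue class modulo $M$ contains at least $(A_F/M^2+o(1))N^{2/n}$ of the points. The total is $\sim A_FN^{2/n}$, so equality holds for each class. This gives the second assertion.
\end{proof}

\section{Integer points on a threefold}\label{S:threefold}

Varieties are closed irreducible subsets of $\C^4$, and $V(B)=V\cap\Z^4\cap[-B,B]^4$. Fix $\mu>0$. We call $V$ \emph{terminal} if it is a point or if $\deg V<\mu^{-\dim V}$.

\begin{proposition}\label{P:cover}
Let $W$ be an irreducible hypersurface defined over $\Q$ and let $\epsilon>0$. Then $W(B)$ is covered by $O(B^{3\mu+\epsilon})$ terminal subvarieties of $W$.
\end{proposition}

\begin{lemma}\label{L:local}
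Given $D_0$ and $\epsilon>0$, there are $M$ and $c_0$ such that the following holds for large $B$. Let $V\ne\C^4$ be nonterminal of degree $D\le D_0$. There is an integer polynomial $\Theta_V$ of degree $\le M$, not identically zero on $V$, with $|\Theta_V|\le B^{c_0}$ on $V(B)$ and with this property. If $q\ge B^{\mu+\epsilon}$ is squarefree, the points of $V(B)$ in any class modulo $q$ on which $\Theta_V$ is prime to $q$ lie on a hypersurface of degree $\le M$ not containing $V$.
\end{lemma}

\begin{proof}
Let $r=\dim V$. If some polynomial of degree $\le D$ vanishes on $V(B)$ but not on $V$, take $\Theta_V=1$. Otherwise the space of polynomials of degree $\le D$ vanishing on $V$ is defined by the linear conditions of vanishing on $V(B)$. It therefore has a basis of integer polynomials with coefficients $B^{O(1)}$.

Number the coordinates so that $z_1,\dots,z_r$ are algebraically independent on $V$. Each other $z_j$ satisfies on $V$ an irreducible equation $g_j(z_1,\dots,z_r,z_j)=0$ of degree $\le D$. The Jacobian of the $g_j$ with respect to $z_{r+1},\dots,z_4$ is not identically zero on $V$. By multilinearity the same is true for some $4-r$ members of our basis. Let $\Theta_V$ be their Jacobian.

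A generic linear projection maps $V$ birationally onto a hypersurface of degree $D$ in $\C^{r+1}$. So the polynomials of degree $\le j$ span on $V$ a space of dimension at least
\[
h(j)=\binom{j+r+1}{r+1}-\binom{j-D+r+1}{r+1}\sim\frac{Dj^r}{r!},
\]
where the second binomial coefficient is $0$ for $j<D$. We can thus choose $s=h(M)$ monomials, linearly independent on $V$, whose degrees have sum at most
\[
\sum_{j\le M}j\,(h(j)-h(j-1))\sim\frac r{r+1}Ms\qquad(M\to\infty).
\]

Consider the determinant of these monomials at $s$ points of $V(B)$ in the given class, and let $P$ be one of the points. For $p\mid q$, Hensel's lemma expresses the coordinates on this class as power series over $\Z_p$ in the $z_i-z_i(P)$, $i\le r$. These $r$ quantities are divisible by $p$. So the determinant is divisible by $q^\nu$, where $\nu$ is the least sum of degrees of $s$ distinct monomials in $r$ variables. We have
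\[
\nu\sim\frac r{r+1}(r!\,s)^{1/r}s\sim\frac r{r+1}D^{1/r}Ms .
\]
The determinant is at most $s!\,B^{(r/(r+1)+o(1))Ms}$ in absolute value. Since $D^{1/r}(\mu+\epsilon)\ge1+\epsilon/\mu$, it vanishes once $M$ and then $B$ are large. Hence a nontrivial linear combination of the monomials vanishes at all points of $V(B)$ in the class.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:cover}]
Let $k=\lceil(\mu+\epsilon)/\epsilon\rceil$. Let $\calP$ be a set of $K$ primes in $[B^\epsilon,2B^\epsilon]$, where $K$ is large and independent of $B$. For $I\subset\calP$ put $q_I=\prod_{p\in I}p$.

For $0\le j\le3$, $\sharp I=k+j$ and each class $\mathbf c$ modulo $q_I$, we define a list $\calL(\mathbf c)$ of subvarieties of $W$. For $j=0$ the list is $\{W\}$. If $\sharp J=k+j+1$ and $\mathbf c$ is a class modulo $q_J$, the list $\calL(\mathbf c)$ consists of
\begin{itemize}
\item the members $V$ of the lists $\calL(\mathbf c\bmod q_I)$, for $I\subset J$ with $\sharp I=k+j$, and the components of their pairwise intersections;
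\item for each such $V$ which is nonterminal, the components of $V\cap\{\Theta_V=0\}$;
\item if moreover $\Theta_V$ is prime to $q_J$ on $\mathbf c$, the components of the intersection of $V$ with the hypersurface given by Lemma \ref{L:local}.
\end{itemize}
By B\'ezout's theorem, the lengths of the lists and the degrees of their members are bounded independently of $B$ and $K$.

We claim that, given $j$ and $K_j$, the following holds if $K$ is large enough. For each $P\in W(B)$ there is $\calP_j\subset\calP$ with $K_j$ elements such that, for every $I\subset\calP_j$ of size $k+j$, the list $\calL(P\bmod q_I)$ has a member $V_I\ni P$ which is terminal or of dimension $\le3-j$.

This is clear for $j=0$. Assume it for some $j\le2$, with $K_j$ large. Colour a subset $J\subset\calP_j$ of size $k+j+1$ red if $\calL(P\bmod q_J)$ has a member through $P$ which is terminal or of dimension $\le2-j$. Colour it blue otherwise. By Ramsey's theorem there is a set $\mathcal Q\subset\calP_j$, as large as we wish, whose subsets of size $k+j+1$ all have the same colour. It suffices to exclude blue.

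If the colour is blue, all the $V_I$ with $I\subset\mathcal Q$ are nonterminal of dimension $3-j$. When $I,I'$ lie in a common $J$ we have $V_I=V_{I'}$, since otherwise $V_I\cap V_{I'}$ would make $J$ red. Exchanging one prime at a time, we see that all these $V_I$ are one variety $V$. Likewise $\Theta_V(P)\ne0$. This integer has at most $c_0/\epsilon$ prime factors in $\calP$, so it is prime to $q_J$ for some $J\subset\mathcal Q$. The hypersurface of Lemma \ref{L:local} then makes $J$ red, a contradiction. The claim follows.

For $j=3$, every $P\in W(B)$ thus lies on a terminal member of one of the lists. There are $O(1)$ moduli $q_I\ll B^{\mu+5\epsilon}$, and $W(B)$ meets $O(q_I^3)$ classes modulo each. The total is $O(B^{3\mu+15\epsilon})$.
\end{proof}

\section{Common values of two binomial forms}\label{S:common}

Let $31\le d\le n\le n'$. Let $F=ax^n+by^n$ and $G=a'u^{n'}+b'v^{n'}$, possibly the same form. Put
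\[
f_1=ax^n,\quad f_2=by^n,\quad f_3=-a'u^{n'},\quad f_4=-b'v^{n'}.
\]
The hypersurface $W:\ f_1+f_2+f_3+f_4=0$ has degree $n'$ and is irreducible by Eisenstein's criterion. Let $W_0\subset W$ be the locus where two of the $f_i$ have sum zero. Outside $W_0$ at most one $f_i$ vanishes, and the nonzero $f_i$ have no vanishing proper subsum.

\begin{lemma}\label{L:degree}
Every surface in $W$ not contained in $W_0$ has degree at least $10$. On every curve in $W$ of degree at most $3$ not contained in $W_0$, the map $(f_1:f_2:f_3:f_4)$ is constant.
\end{lemma}

\begin{proof}
Let $C\not\subset W_0$ be a curve of degree $D$ and geometric genus $g$, on which this map is not constant. Let $S$ be the set of zeros and poles of the nonzero $f_i$ on the smooth projective model of $C$. The inequality of Voloch \cite{Vo} and Brownawell--Masser \cite{BM}, for a vanishing sum of at most four terms with no vanishing proper subsum, gives
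\begin{equation}\label{E:BM}
\mathrm h:=-\sum_{\mathfrak p}\min_i\mathrm{ord}_{\mathfrak p}f_i\le3(2g-2+\sharp S).
\end{equation}

Given a surface $V\not\subset W_0$, choose a coordinate which is not constant on $V$. Let $C$ be a component of a generic level set of this coordinate. Then $C\not\subset W_0$ and $D\le\deg V$. One of the $f_i$ is a nonzero constant on $C$, so the poles give $\mathrm h\ge nD$. Moreover $2g-2\le D(D-3)$ and $\sharp S\le4D$. Hence $n\le3(D+1)$, and $D\ge10$.

Now suppose that $D\le3$, so that $g\le1$. Let $k$ be the larger of the degrees of the maps $(x:y)$ and $(u:v)$ on $C$. If both were constant, the relation $f_1+f_2=-f_3-f_4\ne0$ would make all ratios of the $f_i$ constant. So $k\ge1$, and $\mathrm h\ge nk$. Those of $x,y$ which are not identically zero have together at most $D+k$ zeros, and similarly for $u,v$. There are at most $D$ poles. Thus $\sharp S\le9+2k$. If $k=1$, then $g=0$ and \eqref{E:BM} gives $n\le27$. If $k\ge2$, it gives $n<20$. Both are impossible.
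\end{proof}

A \emph{solution} is a point of $\Z^4$ with $F(x,y)=G(u,v)=m\ne0$, and $m$ is its \emph{value}. It is \emph{trivial} if it lies on $W_0$, that is, if $ax^n$ equals $a'u^{n'}$ or $b'v^{n'}$. Two nontrivial solutions are in the same \emph{class} if their vectors $(f_1,\dots,f_4)$ are proportional.

Let $\ell=\mathrm{lcm}(n,n')$. The absolute value of the factor of proportionality is both an $n$--th and an $n'$--th power, so it is $t^\ell$ with $t\in\Q_{>0}$. The numbers $|x|,|y|$ are then multiplied by $t^{\ell/n}$, and $|u|,|v|$ by $t^{\ell/n'}$. Integrality amounts to a lower bound for each $p$--adic valuation of $t$. So within a class $|m|$ runs through $m_1t^\ell$, $t=1,2,\dots$, and takes each of these values at most $16$ times. We call $m_1$ the \emph{minimum} of the class.

\begin{proposition}\label{P:common}
Put $\theta=0.996/d$. There are $O(N^\theta)$ classes of nontrivial solutions with minimum at most $N$.
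\end{proposition}

\begin{proof}
Let $B=N^{1.04/d}$. We have $1.04/d>1/(d-1)$ and $1-1.04(d-2)/d\le0.84/d$. By Proposition \ref{P:lattice} and Lemma \ref{L:Thue}, only $O(N^{0.84/d+\epsilon})$ solutions with $|m|\le N$ lie outside $W(B)$.

Apply Proposition \ref{P:cover} with $\mu=0.319$. Then $\mu^{-1}<4$, $\mu^{-2}<10$ and $\mu^{-3}<31$. By Lemma \ref{L:degree}, a terminal variety meets at most one class of nontrivial solutions. Finally $3\mu\cdot1.04<0.996$.
\end{proof}

If $m_1,m_2,\dots$ are the minima of the classes, partial summation shows that the number of nontrivial solutions with $|m|\le N$ is at most
\begin{equation}\label{E:classes}
16\sum_{m_i\le N}(N/m_i)^{1/\ell}\ll N^{1/\ell}+N^\theta\log N .
\end{equation}
This is $o(N^{1/d})$ unless $n=n'=d$. In that case $\sum_im_i^{-1/d}$ converges.

\section{On the contribution of the forms of large degree}\label{S:large}

The next statement is proved in \S\ref{S:proofs}.

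\begin{theorem}\label{T:large}
Under the hypotheses of Theorem \ref{T:growth}, for every $\epsilon>0$ there is $n_0$ such that
\[
\sharp\calR_{\ge n_0}(N)=O(N^{\tau+\epsilon})\quad\text{and}\quad\sharp\calG_{\ge n_0}(m)=O(|m|^{\min\{\kappa,\sigma\}+\epsilon})\quad(m\ne0).
\]
\end{theorem}

We show here that it cannot be improved. The examples use only large $n$. All their coefficients are less than $2^n$ in absolute value, so (C1) and (C2) can fail only between pairs which differ by signs or order. Keeping at least one eighth of the pairs restores both conditions.

First take $1\le a\le2^{\max(\sigma-\kappa,0)n}$ and $1\le b\le2^{\min(\kappa,\sigma)n}$, keeping all pairs with $a=1$. The point $(2,1)$ gives $\gg2^{\sigma n}$ distinct values of size $O(2^{(1+\max(\sigma-\kappa,0))n})$. The point $(2,0)$ gives $\gg m^{\min\{\kappa,\sigma\}}$ representations of $m=2^n$. Thus the second exponent is optimal, and so is the first if $\kappa-\sigma\le\log_23-1$ or $\sigma=0$.

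In the remaining case put $N=3^n2^{(\sigma-\kappa)n}$, which is less than $2^n$. Apply the box principle to the residues of $b2^n$ modulo $3^n$. It gives $\asymp2^{\sigma n}$ integers $b\in[1,2^{\kappa n}]$ with $|a3^n+b2^n|\le N$ for some integer $a$. We have $0<|a|\le b$, and the values $a3^n+b2^n$ are distinct because $b<3^n$. Their number is $\asymp N^\tau$.

Finally, as in \cite[\S4]{FW2}, consider the forms $x^n+(j_n-2^n)y^n$. Choose $1\le j_n\le n$ so that $j_n$ takes every positive integer value infinitely often. There is one form in each degree, with coefficients less than $2^n$ in absolute value. Yet every positive integer is represented infinitely often. So $\kappa=1$ is impossible.

\section{A diophantine result}\label{S:dioph}

In this section $a,b$ are nonzero integers, $X=\max\{|x|,|y|\}\ge2$ and $m=ax^n+by^n\ne0$.

\begin{proposition}\label{P:dioph}
There is an absolute constant $n_1$ such that, if $n\ge n_1$, $X\ge n_1$ and $|a|,|b|\le e^{0.0175n}$, then $|m|\ge X^{n/1000}$.
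\end{proposition}

\begin{proof}
Suppose that there are counterexamples with $\min\{n,X\}\to\infty$. All asymptotic notation refers to this limit. The two terms of $m$ must have opposite signs, and $|x|\ne|y|$. Changing notation, we may write $m=ax^n-by^n$ with $a,b>0$ and $X=x>y>0$. Put
\[
\alpha=x/y,\quad\beta=b/a,\quad c_1=0.0175,\quad U=n\log X,\quad U'=0.999\,U.
\]
Then $\beta=\alpha^n(1+\varpi)$ with $|\varpi|\le e^{-U'}$, and $0<\log\alpha\le c_1+o(1)$. Choose
\[
K=\lfloor0.13\,U\rfloor,\quad R=\lfloor n/3\rfloor,\quad S=\lceil3K/(R-2)\rceil,\quad Z=Sn.
\]
Thus $R,S\to\infty$, $RS\sim3K$ and $Z\sim9K$. Consider the matrix with entries
\[
\binom zt(\alpha^r\beta^s)^l,\qquad z=r+sn.
\]
Its rows are indexed by $0\le t<K$ and $l\in\{-1,0,1\}$, and its columns by $0\le r<R$ and $0\le s<S$.

\emph{The rank is $3K$.} Otherwise there are polynomials $P_l$ of degree $<K$, not all zero, with $\sum_lP_l(z)(\alpha^r\beta^s)^l=0$ for every column. Let $\Lambda$ be the set of $l$ with $P_l\ne0$. The polynomial
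\[
\det\bigl(\alpha^{il}P_l(z+i)\bigr)_{0\le i<\sharp\Lambda,\ l\in\Lambda}
\]
has degree $<3K$. It is nonzero, since its leading coefficient is a nonzero multiple of a Vandermonde determinant. But it vanishes at the $(R-2)S\ge3K$ distinct points $r+sn$ with $r<R-2$. This is a contradiction. Let $\Delta$ be a nonzero minor of order $3K$.

\emph{Lower bound.} The minor $\Delta$ is a Laurent polynomial in $\alpha,\beta$ with integer coefficients. Over any $K$ distinct columns, the sum of the $r$ lies between $K^2/(2S)$ and $KR-K^2/(2S)$, up to $O(K)$. So the exponents of $\alpha$ are at most $(2/3+o(1))KR$ in absolute value. Similarly those of $\beta$ are at most $(2/3+o(1))KS$. Clearing denominators by powers of $xy$ and $ab$, we obtain
\begin{equation}\label{E:lower}
\log|\Delta|\ge-\tfrac49KU-12c_1K^2+o(U^2).
\end{equation}

\emph{Upper bound.} Put $w=2z/Z-1\in[-1,1]$, and let $T_t$ be the Chebyshev polynomials. By row operations we may replace $\binom zt$ by $T_t(w)$. This takes out a factor whose logarithm is
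\[
3\sum_{t<K}\log\frac{(Z/4)^t}{t!}+O(K)=\tfrac32\bigl(\log\tfrac94+\tfrac32\bigr)K^2+o(U^2).
\]
Next divide the row $(t,l)$ by $\alpha^{lZ/2}$. The product of these factors is $1$. With $\omega=\frac12Z\log\alpha\le(\frac92c_1+o(1))K$, the entries become
\[
T_t(w)e^{l\omega w}(1+\varpi)^{ls}=T_t(w)e^{l\omega w}+O\bigl(Se^{|l|\omega-U'}\bigr).
\]
Cauchy's inequality on the ellipse $w=(u+u^{-1})/2$, $|u|=20$, gives
\[
T_t(w)e^{l\omega w}=\sum_{j\ge0}\gamma_{t,l,j}T_j(w),\qquad|\gamma_{t,l,j}|\le2\cdot20^{t-j}e^{10.025|l|\omega}.
\]
Expand the determinant by multilinearity, taking the series in $i$ rows and the error term in the other $3K-i$ rows. A nonzero term has $i$ distinct indices $j$, whose sum is at least $i(i-1)/2$. We have $|T_j(w)|\le1$. The sum of $t$ over all rows is at most $3K^2/2$, and the sum of $|l|$ is $2K$. The factorials and the powers of $2$ and $S$ contribute $e^{O(K\log K)}$. Finally, for all $i$,
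\[
-\frac{i^2}2\log20-(3K-i)U'\le-3KU'+\frac{U'^2}{2\log20}\cdotp
\]
Altogether
\[
\log|\Delta|\le\bigl(\tfrac32\log\tfrac94+\tfrac94+\tfrac32\log20+90.225\,c_1\bigr)K^2-3KU'+\frac{U'^2}{2\log20}+o(U^2).
\]

Comparing with \eqref{E:lower}, we find
\[
\bigl(2.997-\tfrac49\bigr)KU\le9.75\,K^2+0.1666\,U^2+o(U^2).
\]
The left side exceeds $0.3318\,U^2$ and the right side is less than $0.3315\,U^2$. This is the desired contradiction.
\end{proof}

\begin{lemma}\label{L:Ridout}
Fix $x,y$ with $|x|=X$, and $\epsilon>0$. If $|a|\le2^n$, then $|bm|\gg X^{(1-\epsilon)n}$.
\end{lemma}

\begin{proof}
We may assume $y\ne0$. By Ridout's theorem \cite{Ri}, if $A+B=C$ are coprime nonzero integers, the part of $|ABC|$ prime to $xy$ is $\gg|A|^{1-\epsilon/2}$. Apply this to $ax^n+by^n=m$, divided by the common factor. We get $(|a|X^n)^{1-\epsilon/2}\ll|abm|$, and we conclude with $|a|\le X^n$.
\end{proof}

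\begin{corollary}\label{C:dioph}
Under the hypotheses of Theorem \ref{T:growth}, there is $\delta>0$ such that $|m|\ge X^{\delta n}$ for all large $n$ and all $(a,b)\in\calE_n$.
\end{corollary}

\begin{proof}
Let $\kappa<\kappa'<1$, so that $|a|,|b|\le X^{\kappa'n}$ for large $n$. If $\kappa\le1/40$, then $\kappa\log2<0.0175$. We use Proposition \ref{P:dioph} for large $X$ and Lemma \ref{L:Ridout} for bounded $X$.

If $abc$ holds, we argue as in \cite[Lemma 7.3]{FW2}. For $|x|=X$ and $y\ne0$ it gives $|a|X^n\ll|abxym|^{1+\epsilon}$. Hence $X^{n-2-2\epsilon}\ll X^{(1+2\epsilon)\kappa'n}|m|^{1+\epsilon}$, and we take $\epsilon$ small. The case $y=0$ is clear.
\end{proof}

\section{Proof of Theorems \ref{T:large}, \ref{T:growth} and \ref{T:main}}\label{S:proofs}

\begin{proof}[Proof of Theorem \ref{T:large}]
Since $\tau$ is continuous, we may increase $\kappa$ and $\sigma$ slightly once Corollary \ref{C:dioph} has been applied. So assume, for $n\ge n_0$, that $\sharp\calE_n\le2^{\sigma n}$ and $|a|,|b|\le H:=2^{\kappa n}<2^{n-1}$.

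If $0<|m|\le N$, Corollary \ref{C:dioph} gives $n\ll\log N$ and $X\le N^{1/(\delta n_0)}$. For large $n_0$ there are thus $O(N^\epsilon)$ triples $(n,x,y)$. Fix one of them, say with $|x|=X$.

We first count the $(a,b)$ giving a prescribed $m$, with $N=|m|$. If $0<|y|<X$, then $b$ is determined modulo $(X/\gcd(x,y))^n\ge2^n>2H$, so there is at most one pair. Otherwise $X^n\mid m$, so $2^n\le|m|$. There are then at most $\min\{2H,2^{\sigma n}\}\ll|m|^{\min\{\kappa,\sigma\}}$ pairs. This proves the bound for $\sharp\calG_{\ge n_0}(m)$.

Now let $M$ be the number of $(a,b)\in\calE_n$ with $0<|m|\le N$, and suppose $M>0$. If $X^\delta\ge4$, then $4^n\le N$ and $M\le N^{\sigma/2}\le N^\tau$. So we may assume that $X$ is bounded.

The vectors $(b,m)$ lie in a lattice of determinant $X^n$ and in the box $|b|\le H$, $|m|\le N$. If they are not all proportional, then $M\ll HN/X^n$. Otherwise the pairs $(a,b)$ are integer multiples of one pair $(a_1,b_1)$, of value $m_1$ say. By Lemma \ref{L:Ridout},
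\[
M\le2\min\Bigl\{\frac H{|b_1|},\frac N{|m_1|}\Bigr\}\le\frac{2HN}{|b_1m_1|}\ll HNX^{-(1-\epsilon)n}.
\]
In both cases
\[
M\ll\min\bigl\{2^{\sigma n},\ 2^{\kappa n}NX^{-(1-\epsilon)n}\bigr\}\le N^{\sigma/((1-\epsilon)\log_2X+\sigma-\kappa)}.
\]
For $X\ge3$ this is $O(N^{\tau+O(\epsilon)})$. For $X=2$ we also have $|m|\ge2^{n-1}$, hence $M\ll N^\sigma$. The smaller of the two bounds is again $O(N^{\tau+O(\epsilon)})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:growth}]
Take $n_0>2d$ as in Theorem \ref{T:large}. There are finitely many forms of degree $<n_0$. Applying Lemma \ref{L:Thue} to them gives (a), and applying \eqref{E:FW} to this finite family gives (b).

We turn to (c). By Theorem \ref{T:large} and Proposition \ref{P:lattice}, the degrees $>2d$ contribute $o(N^{1/d})$. For $d\le n\le2d$, let $\calV_n$ be the set of nonzero values of the forms of $\calF_n$, and let $\calV_n(N)=\calV_n\cap[-N,N]$. The value $0$ and the condition $X\ge2$ affect only $O(1)$ of these integers. So we have to count $\bigcup_n\calV_n(N)$.

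\emph{Step 1: different degrees.} Let $n<n'$ and $(n,n')\ne(d,2d)$, so that $\ell=\mathrm{lcm}(n,n')>2d$. We claim that
\[
\sharp(\calV_n(N)\cap\calV_{n'}(N))=o(N^{1/d}).
\]
For nontrivial solutions this is \eqref{E:classes}. In a trivial solution we have, say, $ax^n=a'u^{n'}$ and $by^n=b'v^{n'}$. Comparing valuations gives $|x|=x_1s^{\ell/n}$ and $|y|=y_1t^{\ell/n}$, with fixed integers $x_1,y_1\ge0$ and integers $s,t\ge0$. Thus $m=\pm ax_1^ns^\ell\pm by_1^nt^\ell$. By Proposition \ref{P:lattice} there are $O(N^{2/\ell})$ such values, which proves the claim.

\emph{Step 2: one degree.} For $m\ne0$, let $r_n(m)=\sum w_F(P)$, summed over the representations $F(P)=m$ with $F\in\calF_n$. Call a representation \emph{special} if $P$ lies on an axis or is fixed by a nontrivial element of $\Gamma_F$. These points lie on finitely many lines through the origin. Let $e_n(m)$ be the number of special representations of $m$, plus the number of nontrivial solutions of value $m$ for all ordered pairs of forms of $\calF_n$.

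Suppose that two nonspecial representations $(F,P)$ and $(G,Q)$ of $m$ form a trivial solution. Then (C1) and (C2) force $F=G$, and $Q\in\Gamma_FP$. Each nonspecial orbit has weight $1$. Therefore
\begin{equation}\label{E:re}
|r_n(m)-\mathbf 1_{\calV_n}(m)|\le e_n(m).
\end{equation}
We regard each special line as one more class, since $|m|$ also runs through numbers $m_1t^n$ on it. For $n>d$, the bound \eqref{E:classes} gives $\sum_{0<|m|\le N}e_n(m)=o(N^{1/d})$. Hence
\[
\sharp\calV_n(N)=\sum_{F\in\calF_n}S_F(N)+o(N^{1/d})\qquad(n>d).
\]

Now let $n=d$, and let $m_1,m_2,\dots$ be the minima of all the classes. Write $m=m_0t^d$, with $t\ge1$ and $m_0$ free of $d$--th powers. By Faltings's theorem \cite{Fa}, each curve $F(x,y)=m_0$ has finitely many rational points $Q$. The representations of $m$ are those points $tQ$ which are integral. So, for fixed $m_0$, the difference $r_d(m)-\mathbf 1_{\calV_d}(m)$ is a periodic function of $t$. Its sum over $|m|\le N$ is a multiple of $N^{1/d}$ plus $O_{m_0}(1)$.

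We use this for the finitely many $m_0$ attached to $\pm m_1,\dots,\pm m_I$. By \eqref{E:re}, all other $m_0$ contribute at most $16N^{1/d}\sum_{i>I}m_i^{-1/d}$ in absolute value. The series converges, by Proposition \ref{P:common}. Letting $N$ and then $I$ tend to infinity, we find a constant $c'$ with
\[
\sharp\calV_d(N)=\sum_{F\in\calF_d}S_F(N)+c'N^{1/d}+o(N^{1/d}).
\]

\emph{Step 3: the degrees $d$ and $2d$.} Let $G\in\calF_{2d}$. Put $w_G^*(Q)=0$ if $Q=(u,v)$ belongs to a trivial solution for $G$ and some form of $\calF_d$. Put $w_G^*(Q)=w_G(Q)$ otherwise. For $u\ne0$, the equation $ax^d=a'u^{2d}$ has an integer solution $x$ exactly when $a'/a=\lambda^d$ with $\lambda\in\Q$ and $\lambda u^2\in\Z$. So $w_G^*$ agrees with a periodic function off the axes, which carry only $O(N^{1/(2d)})$ points with $|G|\le N$. It is also constant on the integer points of each orbit.

Suppose that $e_{2d}(m)=0$ and that $m$ is not the value of a nontrivial solution in degrees $(d,2d)$. Then the sum of $w_G^*(Q)$ over the representations of $m$ is $1$ if $m\in\calV_{2d}\setminus\calV_d$, and $0$ otherwise. The other $m$ contribute $o(N^{1/d})$, by \eqref{E:classes} and \eqref{E:re}. The second part of Corollary \ref{C:SF} now gives a constant $c''$ with
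\[
\sharp(\calV_{2d}(N)\setminus\calV_d)=c''N^{1/d}+o(N^{1/d}).
\]

Combining the three steps, we obtain
\[
\sharp\calR_{\ge d}(N)=\sum_{n=d}^{2d-1}\sum_{F\in\calF_n}S_F(N)+(c'+c'')N^{1/d}+o(N^{1/d}).
\]
Corollary \ref{C:SF} turns this into \eqref{E:main}, with
\[
c=c'+c''+\sum_{F\in\calF_d}c'_F+\sum_{F\in\calF_{d+1}}D_F.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
The family has type $(\kappa,2\kappa)$ with $\kappa<1/61<1/40$. The inequality $2\kappa/(1+\kappa)<1/d$ is equivalent to $\kappa<1/(2d-1)$, so Theorem \ref{T:growth} (c) applies.

If $1/(2d-1)<\kappa<1$, take the first example of \S\ref{S:large} with $\sigma=2\kappa$ and with degrees $>2d$. Then $\sharp\calR_{\ge d}(N)\gg N^\tau$ for infinitely many $N$, with $\tau>1/d$. This contradicts \eqref{E:main}.
\end{proof}

The forms of degree $>2d$ entered only through the bound $o(N^{1/d})$. So, for $d\ge31$, the expansion \eqref{E:main} also holds for the positive definite families of \cite[Theorem 1.1]{FW2}.

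\section{Small degrees and a conjecture}\label{S:conj}

\begin{example}\label{Ex:four}
The expansion \eqref{E:main} is false for $d=4$ and the family consisting of $F=x^4+y^4$ and $G=2x^4-y^4$. Indeed it would give $(C_F+C_G)N^{1/2}+O(N^{1/4})$. By Corollary \ref{C:SF}, the numbers of values of $F$ and of $G$ have a sum not exceeding $(C_F+C_G)N^{1/2}+O(N^{1/4})$. It is therefore enough to find $\gg N^{1/4}(\log N)^{1/2}$ common values up to $N$.

If $x^2+xy+y^2=w^2$, then $F(x,y)=G(w,x+y)$. Let $\mathcal A$ be the set of these values with $\gcd(x,y)=1$. The choice $x=r^2-s^2$, $y=2rs+s^2$ satisfies the condition, and $\gcd(x,y)$ is $\gcd(r,s)^2$ or $3\gcd(r,s)^2$. The octic form $F(r^2-s^2,2rs+s^2)$ has nonzero discriminant, so by \cite{SX} it takes $\asymp Z^{1/4}$ values up to $Z$. Each nonzero value is $k^8m_1$ or $81k^8m_1$, with $k\ge1$ and $m_1\in\mathcal A$. Since $\sum k^{-2}$ converges,
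\[
\sum_{m_1\in\mathcal A,\ m_1\le Z}m_1^{-1/4}\gg\log Z.
\]
No element of $\mathcal A$ has a prime factor $\equiv3\bmod4$. So the common values $m_1t^4$ are distinct when $t$ is composed only of such primes. There are $\gg T/(\log T)^{1/2}$ such $t\le T$. Summing over $m_1\le N^{1/2}$ gives the required lower bound.
\end{example}

The hypothesis $d\ge31$ was used only to prove Proposition \ref{P:common}, and any exponent $\theta<1/d$ there would suffice. We expect such an exponent to exist as soon as $d\ge5$.

\begin{conjecture}
The expansion \eqref{E:main} holds for every $d\ge5$ and every family of type $(\kappa,\sigma)$ with $\tau(\kappa,\sigma)<1/d$.
\end{conjecture}

\begin{thebibliography}{LMN}

\bibitem[BS]{BS} E. Bombieri and W. M. Schmidt, \emph{On Thue's equation}, Invent. Math. 88 (1987), 69--81.

\bibitem[BM]{BM} W. D. Brownawell and D. W. Masser, \emph{Vanishing sums in function fields}, Math. Proc. Cambridge Philos. Soc. 100 (1986), 427--434.

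\bibitem[Fa]{Fa} G. Faltings, \emph{Endlichkeitss\"atze f\"ur abelsche Variet\"aten \"uber Zahlk\"orpern}, Invent. Math. 73 (1983), 349--366.

\bibitem[FW2]{FW2} \'E. Fouvry and M. Waldschmidt, \emph{Number of integers represented by families of binary forms II: binomial forms}, arXiv:2306.02462 (numbering of the version of June 2023).

\bibitem[FW3]{FW3} \'E. Fouvry and M. Waldschmidt, \emph{Number of integers represented by families of binary forms III: fewnomials}, arXiv:2509.08335.

\bibitem[HB]{HB} D. R. Heath-Brown, \emph{The density of rational points on curves and surfaces}, Ann. of Math. 155 (2002), 553--595.

\bibitem[Kr]{Kr} E. Kr\"atzel, \emph{Lattice Points}, Kluwer, 1988.

\bibitem[KN]{KN} L. Kuipers and H. Niederreiter, \emph{Uniform Distribution of Sequences}, Wiley, 1974.

\bibitem[La]{La} M. Laurent, \emph{Linear forms in two logarithms and interpolation determinants II}, Acta Arith. 133 (2008), 325--348.

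\bibitem[LMN]{LMN} M. Laurent, M. Mignotte and Yu. Nesterenko, \emph{Formes lin\'eaires en deux logarithmes et d\'eterminants d'interpolation}, J. Number Theory 55 (1995), 285--321.

\bibitem[Ma]{Ma} O. Marmon, \emph{Sums and differences of four $k$-th powers}, arXiv:0912.1527.

\bibitem[Mi]{Mi} M. Mignotte, \emph{A note on the equation $ax^n-by^n=c$}, Acta Arith. 75 (1996), 287--295.

\bibitem[O]{OAI} OpenAI, \emph{The abc conjecture}, preprint, 11 December 2026, repository openai/math.

\bibitem[Ri]{Ri} D. Ridout, \emph{The $p$-adic generalization of the Thue--Siegel--Roth theorem}, Mathematika 5 (1958), 40--48.

\bibitem[Sa]{Sa} P. Salberger, \emph{Counting rational points on projective varieties}, Proc. London Math. Soc. 126 (2023), 1092--1133.

\bibitem[SX]{SX} C. L. Stewart and S. Y. Xiao, \emph{On the representation of integers by binary forms}, Math. Ann. 375 (2019), 133--163.

\bibitem[Vo]{Vo} J. F. Voloch, \emph{Diagonal equations over function fields}, Bol. Soc. Brasil. Mat. 16 (1985), 29--39.

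\end{thebibliography}

\end{document}
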